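\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\KO}{\widetilde{KO}}

\begin{document}
\title[Dimension-free Bakry-\'Emery bounds on Hitchin spheres]
{Positive $m$-Bakry-\'Emery Ricci tensor on Hitchin spheres, with $m$ independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is one number $m_0$ such that, in every dimension $8j+1$ and $8j+2$ with $j\ge1$, some homotopy sphere without positive scalar curvature has positive $m_0$-Bakry-\'Emery Ricci tensor. The potential is also bounded independently of the dimension. With the same $m_0$ we realize every value of the $\alpha$-invariant in every dimension at least eight. The main tool is a gluing estimate along submanifolds which does not increase $m$. We also observe that $m$ must exceed $4+\frac4{n-2}$ in dimension $n$, which answers a question of Li in the negative.
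\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

In \cite{Li}, Li answered a question of Wei and Wylie \cite[Question 7.5]{WW} by finding closed manifolds with positive Bakry-\'Emery Ricci tensor and no metric of nonnegative Ricci curvature. We begin with his result. For a smooth metric measure space $(M^n,g,e^{-f}dv)$ and $0<m\le\infty$, put
\[
\Ric_f:=\Ric+\Hess\,f,\qquad \Ric^m_f:=\Ric_f-\frac1m\,df\otimes df,\qquad
\Delta_f:=\Delta-\nabla f\cdot\nabla .
\]
A closed spin manifold $M^n$ has a bordism invariant $\alpha(M)\in KO_n$, which vanishes if $M$ admits positive scalar curvature \cite{Hi}. A \emph{Hitchin sphere} is a homotopy sphere with $\alpha\ne0$. Such spheres exist in the dimensions $8j+1$ and $8j+2$, $j\ge1$.

\begin{thm}[Li \cite{Li}]
Every homotopy sphere of dimension at least seven carries $g$ and $f$ with $\Ric_f>0$. A Hitchin sphere carries no metric with $\Ric\ge0$.
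\end{thm}

The inequality $\Ric_f>0$ alone gives little quantitative information. The comparison theorems, both the pointwise ones \cite{Lo,WW} and the integral ones of Wu \cite{Wu}, require either a finite $m$ or a bound on the potential, and their constants depend on it. So one would like to know how large these parameters must be before the weighted theory covers manifolds to which the classical theory does not apply. Following Li, for a closed manifold $M$ let
\[
m(M):=\inf\{m>0:\ M\text{ carries $g$ and $f$ with }\Ric^m_f>0\}.
\]
By compactness, Li's theorem gives $m(\Sigma)<\infty$ for a Hitchin sphere $\Sigma^n$. The bound depends on the derivatives of an exotic diffeomorphism of $S^{n-1}$, and is uncontrolled as $n\to\infty$. In the other direction, Reiser and Tripaldi \cite[Proposition A.2]{RT} proved $m(\Sigma)\ge4$. Li left open whether equality always holds.

Our main result shows that neither $m$ nor the potential has to grow with the dimension.

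\begin{theorem}[Dimension-free estimate I]\label{main}
There are absolute constants $m_0$ and $k_0$ with the following property. In each dimension $n=8j+1$ or $8j+2$, $j\ge1$, there is a Hitchin sphere $\Sigma^n$ which carries $g$ and $f$ with
\[
\Ric^{m_0}_f>0\quad\text{and}\quad 0\le f\le k_0 .
\]
Moreover, if a closed manifold $M^n$ carries a weighted metric with $\Ric_f^m\ge K$ for some $m\ge m_0$ and $K\in\R$, then for every $\epsilon>0$ the manifold $M\#\Sigma$ carries one with $\Ric^m_f\ge K-\epsilon$.
\end{theorem}

\begin{remark}
(1) In these dimensions, every closed spin manifold with $\Ric>0$ is therefore homeomorphic to one which has $\Ric_f^{m_0}>0$ but no metric of positive scalar curvature.

(2) An elementary argument in the Appendix gives $m(\Sigma)\ge4+\frac4{n-2}$ for all Hitchin spheres, so the equality asked about by Li never holds. For the spheres of Theorem \ref{main} we get
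\[
4+\frac{4}{n-2}\le m(\Sigma^n)\le m_0 .
\]

(3) Any other Hitchin sphere is $\Sigma'\#\Sigma$ with $\alpha(\Sigma')=0$, and $m(\Sigma'\#\Sigma)\le\max\{m(\Sigma'),m_0\}$. By Wraith \cite{Wr}, $m(\Sigma')=0$ if $\Sigma'$ bounds a parallelizable manifold. We do not prove that $m$ is bounded on \emph{all} homotopy spheres. The theorem reduces this question to the spheres with $\alpha=0$. We also obtain no numerical value for $m_0$.
\end{remark}

The same constant works for the $\hat A$-genus.

\begin{theorem}[Dimension-free estimate II]\label{alpha}
For every $n\ge8$, every element of $KO_n$ is the $\alpha$-invariant of a closed simply connected spin manifold $M^n$ which carries $g$ and $f$ with $\Ric_f^{m_0}>0$. Moreover, there is a closed $3$-connected $8$-manifold $W$ with $\hat A(W)=1$ all of whose Cartesian powers $W^j$ carry such a weighted metric.
\end{theorem}

For a product of weighted metrics the values of $m$ add up, so products would only give a bound for $m(W^j)$ which is linear in $j$. The uniform bound has a consequence for the ordinary Ricci tensor.

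\begin{corollary}\label{ricci}
For every integer $m\ge m_0$ and every manifold $M$ of Theorem \ref{alpha}, the product $M\times S^m$ admits $\Ric>0$. In particular, for one fixed sphere $S^m$, all the manifolds $W^j\times S^m$ admit $\Ric>0$.
\end{corollary}

Both theorems come from one gluing estimate. A \emph{filling} of dimension $d\ge3$ is a triple $(X,Y,\phi)$, where
\begin{itemize}
\item $X^d$ is the unit disc bundle of a Euclidean vector bundle of rank $p+1\ge3$ over a closed manifold $B$, which is a point or has $\Ric>0$;
\item $Y$ is a closed manifold, and $\phi_y:S^{d-1}\to\partial X$ is a diffeomorphism depending smoothly on $y\in Y$.
\end{itemize}
Let $Z\subset M$ be a closed submanifold of codimension $d$ with framed normal bundle, and let $y:Z\to Y$ be a smooth map. We form
\begin{equation}\label{Mprime}
M':=\big(M\setminus(Z\times\mathring D^d)\big)\cup(Z\times X),\qquad
(z,\theta)\sim(z,\phi_{y(z)}(\theta)).
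\end{equation}

\begin{theorem}[Gluing estimate]\label{glue}
For each filling there are finite constants $m_*$ and $k_*$, depending only on the filling, such that the following holds. Let $(M,g,e^{-f}dv)$ be closed, of any dimension, with $\Ric^m_f\ge Kg$ for some $m\ge m_*$. Then for any $Z$ and $y$ as above and any $\epsilon>0$, the manifold $M'$ carries $g'$ and $f'$ with
\[
\Ric^m_{f'}\ge(K-\epsilon)g'\quad\text{and}\quad \min f\le f'\le\max f+k_* .
\]
They agree with $g$ and $f$ outside the $\epsilon$-neighborhood of $Z$.
\end{theorem}

Thus $m_*$ does not depend on $M$, $Z$ or $y$, and it is not added to the value of $m$ already in use on $M$. To prove Theorem \ref{main}, we show that a single filling of dimension $16$, with $Y=\RP^2$, produces Hitchin spheres in all the required dimensions $n\ge17$. Only $Z$ and $y$ change with $n$.

The closest earlier gluing results are those of Reiser and Tripaldi \cite{RT}. They treat connected sums for finite $m$ (compare also \cite{HNW}), and surgery along round totally geodesic spheres for $m=\infty$. The neck and the cap in Section \ref{sec2} are family versions of Li's constructions \cite{Li}. The conformal identity \eqref{conf} is the known time change formula, used for integral curvature bounds in \cite{CMT}. The idea of generating Hitchin spheres in all dimensions from low-dimensional diffeomorphisms, by compositions and Toda brackets, is due to Crowley, Schick and Steimle \cite{CS,CSS}.

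In Section \ref{sec2} we construct asymptotically Euclidean model spaces from a filling. In Section \ref{sec3} we insert them along $Z$ and prove Theorem \ref{glue}. Section \ref{sec4} contains the proofs of Theorems \ref{main} and \ref{alpha} and of Corollary \ref{ricci}. The lower bound is proved in the Appendix.

\section{Curvature estimate I: the model spaces}\label{sec2}

We first record some formulas; see \cite[Section 2]{Li}. For a metric $dt^2+h_t$ on $I\times N$ and a potential $\psi=\psi(t)$,
\begin{equation}\label{cyl}
\begin{aligned}
\Ric_\psi(\partial_t,\partial_t)&=-\tfrac12\tr\,h''+\tfrac14|h'|^2+\psi'',\\
\Ric_\psi(\partial_t,\cdot)|_{TN}&=\tfrac12(\mathrm{div}\,h'-d\,\tr\,h'),\\
\Ric_\psi|_{TN}&=\Ric_{h_t}-\tfrac12h''+\tfrac12h'h^{-1}h'-\tfrac14(\tr\,h')h'+\tfrac12\psi'h'.
\end{aligned}
\end{equation}
When $h_t=b(t)^2g_{S^q}$, the radial and tangential eigenvalues are
\begin{equation}\label{warp}
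\lambda=-q\frac{b''}b+\psi'',\qquad
\mu=-\frac{b''}b+(q-1)\frac{1-b'^2}{b^2}+\psi'\frac{b'}b .
\end{equation}
A product cylinder over a metric with $\Ric>0$ has $\Ric_\psi>0$ whenever $\psi''>0$. We may therefore insert such a cylinder to raise $\psi'$ to any larger value.

Fix a filling $(X,Y,\phi)$. Let $E:=\{x\in\R^d:r=|x|\ge1\}$, and let
\[
F_y:=E\cup F_y^0,\qquad F^0_y:=\big([0,t_1]\times S^{d-1}\big)\cup_{\phi_y}X,
\]
where $\{0\}\times S^{d-1}=\partial E$ and $t_1$ is determined below. These are the fibers of a smooth bundle $F\to Y$. Put $\omega:=r^{-5/2}$ on $E$ and $\omega:=1$ on $F_y^0$.

\begin{proposition}\label{model}
There are metrics $h_y$ and positive functions $\psi$, $u$ on $F_y$, depending smoothly on $y$, and positive constants $m_*,k_*,c$, such that:
\begin{enumerate}
\item on $E$, with $w:=1+r^{-1/2}+r^{2-d}$,
\[
h_y=w^{\frac2{d-2}}|dx|^2,\qquad\psi=\log w,\qquad u=r^{-1/2};
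\]
\item $\psi\le k_*$, and $\Ric^m_\psi\ge c\,\omega\,h_y$ for all $m\ge m_*$;
\item $\Delta_\psi u\le-c\,\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first three steps we arrange $\Ric_\psi>0$. The coordinate $t$ is the arclength toward the inside, with $t=0$ at $r=1$, and $\psi$ will be increasing in $t$.

\smallskip
\emph{Step 1: the end.} Use the formulas in (1) on all of $\R^d\setminus\{0\}$, and let the subscript $0$ denote Euclidean quantities. The formulas for a conformal change give
\begin{equation}\label{conf}
\Ric_\psi=-\frac{\Delta_0w}{(d-2)w}|dx|^2+\frac{|d\psi|_0^2\,|dx|^2-d\psi\otimes d\psi}{d-2},
\qquad \Delta_\psi=w^{-\frac2{d-2}}\Delta_0 .
\end{equation}
Since $\Delta_0w=\Delta_0u=-\frac12(d-\frac52)r^{-5/2}$, we have $\Ric_\psi>0$ and $\Delta_\psi u<0$ everywhere. On $E$, more precisely,
\begin{equation}\label{end}
\Ric_\psi\ge c\,\omega\,h_y,\qquad \Delta_\psi u\le-c\,\omega,\qquad |d\psi|^2\le Cr^{-3}\le C\omega .
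\end{equation}

The metric is $dt^2+b^2g_{S^{d-1}}$ with
\[
b=(1+r^{d-5/2}+r^{d-2})^{\frac1{d-2}},\qquad \frac d{dt}=-\frac rb\,\frac d{dr}.
\]
As $r\to0$ we have $t\to\infty$, $b\to1$ and $\psi'\to d-2$, while $b'$, $b''$ and $\psi''$ tend to zero. Choose a smooth convex function $\vartheta$ which vanishes on $(-\infty,0]$ and has $\vartheta''=1$ on $[1,\infty)$. For large $T$, add $\vartheta(t-T)$ to $\psi$, and use a fixed cutoff function on $[T+1,T+2]$ to make $b\equiv1$ near $T+2$.

By \eqref{warp}, $\mu=d-2+o(1)$ on $[T,T+2]$ as $T\to\infty$. On $[T,T+1]$ the eigenvalue $\lambda$ has not decreased, and on $[T+1,T+2]$ it equals $1+o(1)$. So for large $T$ we have $\Ric_\psi>0$ on $\{t\le T+2\}$, and this piece ends in a product cylinder over the unit sphere, with $\psi'>0$ and $\psi''>0$.

\smallskip
\emph{Step 2: the neck.} Fix a metric connection on the vector bundle over $B$. For $0<b\le R$ and $L=\kappa R$, let $\gamma_b$ be the submersion metric on $\partial X$ with base $L^2g_B$ and totally geodesic round fibers of radius $b$. By O'Neill's formulas \cite[Chapter 9]{Be}, for horizontal and vertical unit vectors $H$ and $V$,
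\begin{equation}\label{oneill}
\begin{gathered}
\Ric_{\gamma_b}(V,V)\ge\frac{p-1}{b^2},\qquad
\Ric_{\gamma_b}(H,H)\ge\frac{c_B}{L^2}-\frac{C_Bb^2}{L^4},\\
|\Ric_{\gamma_b}(H,V)|\le\frac{C_Bb}{L^3}.
\end{gathered}
\end{equation}
Here $c_B,C_B>0$ depend only on $g_B$ and the connection. Fix $\kappa$ so large that
\[
C_B^2\kappa^{-6}<\tfrac12(c_B\kappa^{-2}-C_B\kappa^{-4}).
\]
Then we have the following fact, which is trivial when $B$ is a point.
\begin{itemize}
\item[$(*)$] A symmetric form whose horizontal and mixed parts satisfy \eqref{oneill}, and whose vertical part is at least $\frac1{2R^2}$, is positive definite, uniformly for $b\le R$.
\end{itemize}
In particular $\gamma_R$ has $\Ric>0$. As $\gamma_R$ is $R^2$ times a fixed metric and $Y$ is compact, we can fix $R$ so that $\phi_y^*\gamma_R>g_{S^{d-1}}$ for all $y$.

Choose a smooth function $s:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $s'>0$ wherever $0<s<1$. On an interval of length $\ell$, which we translate to $[0,\ell]$, put
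\[
h_t:=(1-s(t/\ell))\,g_{S^{d-1}}+s(t/\ell)\,\phi_y^*\gamma_R .
\]
Then $h'\ge0$. All the choices below are uniform in $y$.

There are $s_0,c'>0$ such that $\Ric_{h_t}\ge2c'$ when $s\notin[s_0,1-s_0]$. Fix $\ell$ so large that the terms containing $h'$ or $h''$, but not $\psi'$, in the last line of \eqref{cyl} have total norm at most $c'$. Where $s\in[s_0,1-s_0]$, the form $h'$ is uniformly positive. Hence there is $\Lambda_0>0$ such that the tangential part of $\Ric_\psi$ is at least $c'$ on the whole neck whenever $\psi'\ge\Lambda_0$. The mixed part does not involve $\psi$. So $\Ric_\psi>0$ if, in addition, $\psi''$ is a sufficiently large constant.

Join this neck to Step 1 by a product cylinder which raises $\psi'$ above $\Lambda_0$. The result ends in a product cylinder over $\phi_y^*\gamma_R$. The final value $\Lambda$ of $\psi'$ is independent of $y$.

\smallskip
\emph{Step 3: the cap.} Choose $0<\eta<\min\{R,\frac1{2\Lambda}\}$, and then $0<\nu<\cos1$ so small that
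\[
(p-1)(1-\nu^2)-\nu R/\eta\ge\tfrac12 .
\]
Let $\rho_0:=\eta\arccos\nu>\eta$. Put $b(\rho):=\eta\sin(\rho/\eta)$ on $[0,\rho_0]$, and extend $b$ to a smooth concave nondecreasing function which equals $R$ for large $\rho$. Choose a smooth function $v$ with
\begin{gather*}
v=\rho/\eta^2\ \text{ on }[0,\eta/2],\qquad v>\tfrac1{2\eta}\ \text{ on }(\eta/2,\infty),\\
v'\le\eta^{-2}\ \text{ everywhere},\qquad v'<0\ \text{ on }[\eta,\infty).
\end{gather*}
Then $v\le\min\{\rho/\eta^2,1/\eta\}$. Give the vector bundle the smooth metric $d\rho^2+\gamma_{b(\rho)}$ and a potential with $d\psi/d\rho=-v$.

The vertical projection of $\gamma_b$ is divergence free, because the fibers are totally geodesic and the submersion is Riemannian. So by \eqref{cyl}, $\partial_\rho$ is an eigenvector of $\Ric_\psi$, with the eigenvalue $\lambda$ of \eqref{warp} for $q=p$. On its orthogonal complement, the horizontal and mixed parts are those of $\Ric_{\gamma_b}$, and the vertical part is at least $\mu$. For $\rho\le\rho_0$,
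\[
\lambda=\frac p{\eta^2}-v'\ge\frac{p-1}{\eta^2},\qquad
\mu=\frac p{\eta^2}-\frac v\eta\cot\frac\rho\eta\ge\frac{p-1}{\eta^2}\ge\frac1{R^2}.
\]
For $\rho\ge\rho_0$ we have $0\le b'\le\nu$, and so
\[
\lambda\ge-v'>0,\qquad
\mu\ge\frac{(p-1)(1-\nu^2)-\nu R/\eta}{b^2}\ge\frac1{2R^2}.
\]
By $(*)$, $\Ric_\psi>0$, including on the zero section.

Identify $X$ with $\{\rho\le\rho_1\}$, where $b\equiv R$ near $\rho_1$. Near $\partial X$ the metric is a product over $\gamma_R$, and the inward derivative of $\psi$ is $v>\Lambda$. Hence, after adding a constant to its potential, we can join $X$ to Step 2 by one more product cylinder, using $\phi_y$. This defines $t_1$, $h_y$ and $\psi$.

The bundle $\bigcup_yF^0_y$ is compact, and \eqref{end} holds on $E$. So $\psi$ is bounded, and with new constants $\Ric_\psi\ge2c\,\omega h_y$ and $|d\psi|^2\le C\omega$ on every $F_y$. This proves (2) with $m_*:=C/c$.

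\smallskip
\emph{Step 4: the function $u$.} Extend $t$ over $X$ by $t=t_2-\rho$, where $t_2=t_1+\rho_1$. For a function of $t$,
\[
\Delta_\psi u=u''+(\Delta_\psi t)\,u' .
\]
The function $\Delta_\psi t$ is negative near the zero section, so it is bounded above on $\{0\le t<t_2\}$, uniformly in $y$. Near $t=0$ the function $u=r^{-1/2}$ satisfies $u'>0$ and $-u''/u'>\Delta_\psi t$. We can therefore choose a smooth function $Q(t)>\Delta_\psi t$ on $[0,t_2)$ which equals $-u''/u'$ near $0$ and $1/\rho$ near $t_2$.

Continue $u$ by solving $u''=-Qu'$. Then $u'>0$ and $\Delta_\psi u<0$ for $t<t_2$. Near the zero section $u=C_1-C_2\rho^2$ with $C_2>0$, so $u$ is smooth and $\Delta_\psi u<0$ there too. Compactness and \eqref{end} give (3), after decreasing $c$.
\end{proof}

\section{Curvature estimate II: gluing along a submanifold}\label{sec3}

Nothing is assumed about the curvature of $Z$, so we need a positive term in its tangent directions. The function $u$ supplies one. The size of this term depends on $\dim Z$, but $m_*$ and $\psi$ stay fixed.

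\begin{lemma}\label{product}
For every integer $l\ge0$ there are $\tau,c_1>0$ such that, with $a:=1+\tau u$, the metric $G_y:=a^2|dz|^2+h_y$ on $\R^l\times F_y$ satisfies
\[
\Ric^m_\psi\ge c_1\,\omega\,G_y\qquad\text{for all }y\in Y\text{ and }m\ge m_* .
\]
\end{lemma}

\begin{proof}
The tensor has no mixed part. On $TF_y$ it equals $\Ric^m_\psi(h_y)-l\,\Hess\,a/a$. On a unit vector tangent to $\R^l$ it equals
\[
-\frac{\Delta_\psi a}a-(l-1)\frac{|\nabla a|^2}{a^2}.
\]
By Proposition \ref{model}(1) and compactness, $u$ is bounded and $|\Hess\,u|+|\nabla u|^2\le C\omega$. If $a\le2$, the two parts are thus at least $(c-Cl\tau)\omega$ and $(\frac c2\tau-Cl\tau^2)\omega$. Take $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Let $l=\dim Z$, and take $a$ and $c_1$ from Lemma \ref{product}. We may assume that the framing is orthonormal, since this does not change the diffeomorphism type of $M'$. The normal exponential map identifies a neighborhood of $Z$ with a neighborhood of $Z\times\{0\}$ in $Z\times\R^d$. Let $g_Z$ be the induced metric, and put
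\[
g_0:=g_Z+|dx|^2,\qquad f_0(z,x):=f(z,0).
\]
Then $(g,f)=(g_0,f_0)$ at the points of $Z$. We use two radii $\delta\ll r_0$, choosing $r_0$ first. Constants $C$ may depend on all the data, but not on $\delta$, $r_0$ or the point considered.

Choose a horizontal distribution on the pulled-back bundle $y^*F\to Z$ which is the product one on $Z\times E$. Declaring it orthogonal to the fibers defines a metric
\[
G^\delta:=a^2g_Z+\delta^2h_{y(z)}.
\]
Identify $Z\times E$ with $Z\times\{|x|\ge\delta\}$ by the dilation with factor $\delta$. Then $M'$ is obtained from $M$ by replacing $\{|x|\le\delta\}$ with $y^*F^0$. On $\{|x|\ge\delta\}$ we have
\[
G^\delta=g_0+P,\qquad P:=(a^2-1)g_Z+\big(w^{\frac2{d-2}}-1\big)|dx|^2\ge0,
\]
where $a$, $w$ and, below, $\psi$ are evaluated at $x/\delta$.

Fix a smooth function $\zeta_0:\R\to[0,1]$ which vanishes on $(-\infty,\frac54]$ and equals $1$ on $[\frac74,\infty)$. Put $\zeta:=\zeta_0(|x|/\delta)$ and $\chi:=1-\zeta_0(|x|/r_0)$. On $\{\delta\le|x|\le2r_0\}$ define
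\[
g':=g_0+\zeta(g-g_0)+\chi P,\qquad f':=f_0+\zeta(f-f_0)+\chi\psi .
\]
Extend them by $(G^\delta,f_0+\psi)$ over $y^*F^0$ and by $(g,f)$ over the rest of $M$. They are smooth, and $\min f\le f'\le\max f+k_*$. We estimate the curvature in three regions.

\smallskip
\emph{The region $2\delta\le|x|\le r_0$.} Fix a point $(z_0,x_0)$, and put
\[
s:=|x_0|,\qquad\sigma:=(\delta/s)^{1/2}\le1 .
\]
Take normal coordinates $z$ on $Z$ at $z_0$, and write $(z,x)=s(\tilde z,\tilde x)$. We work with $2$-jets of pairs (metric, potential) in the coordinates $(\tilde z,\tilde x)$ at the given point. The $m$-Bakry-\'Emery Ricci tensor is a smooth function $\mathcal R$ of this jet. It is unchanged if the metric is multiplied by a constant or a constant is added to the potential. Let $e$ be the jet of the Euclidean metric $I$ with zero potential, so that $\mathcal R(e)=0$.

The pair $(s^{-2}g,f-f(z_0))$ has jet $e+U$, where
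\[
|U|\le Cs,\qquad \mathcal R(e+U)\ge Kg .
\]
The pair $\big(a^2|d\tilde z|^2+w^{2/(d-2)}|d\tilde x|^2,\psi\big)$ is the model of Lemma \ref{product}, with its metric multiplied by $(\delta/s)^2$, at a point where $\omega=(\delta/s)^{5/2}$. By Proposition \ref{model}(1) and Lemma \ref{product}, it has jet $e+V$, where
\[
|V|\le C\sigma,\qquad\mathcal R(e+V)\ge c_1\sigma I .
\]
Finally, $(s^{-2}g',f'-f(z_0))$ has jet $e+U+V+V_1$. Here $V_1$ is the jet of $(a^2-1)(s^{-2}g_Z-|d\tilde z|^2)$, so $|V_1|\le Cs\sigma$.

The metric component of $V$ is nonnegative at the point. So for small $r_0$ the jets $e+\theta_1U+\theta_2V+\theta_3V_1$, with $\theta_i\in[0,1]$, lie in a fixed compact subset of the domain of $\mathcal R$. Integrating the mixed second derivative in $\theta_1,\theta_2$ and the first derivative in $\theta_3$, we get
\[
\big|\mathcal R(e+U+V+V_1)-\mathcal R(e+U)-\mathcal R(e+V)\big|\le C\big(|U||V|+|V_1|\big)\le Cs\sigma .
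\]
Also $|g'-g|\le Cs^2\sigma$ in these coordinates. Hence
\[
\Ric^m_{f'}\ge Kg'+\big(c_1-Cs-C|K|s^2\big)\sigma I .
\]
Fix $r_0<\epsilon/2$ so small that the last bracket is positive for $s\le r_0$. Then $\Ric^m_{f'}\ge Kg'$ in this region, for every $\delta$.

\smallskip
\emph{The region $y^*F^0\cup\{\delta\le|x|\le2\delta\}$.} Fix $z_0\in Z$. Trivialize $y^*F$ near $z_0$, extending the given trivialization of $Z\times E$, and write normal coordinates as $z=\delta\tilde z$. In these coordinates the connection terms, the variation of the fiber data with $\tilde z$, and the terms containing $\zeta$ are $O(\delta)$ in $C^2$, after dividing the metric by $\delta^2$. Therefore
\[
\big(\delta^{-2}g',\,f'-f(z_0)\big)\longrightarrow\big(G_{y(z_0)},\psi\big)\qquad(\delta\to0)
\]
in $C^2$ on $\{|\tilde z|\le1\}\times\big(F^0_{y(z_0)}\cup\{1\le r\le2\}\big)$. The convergence is uniform in $z_0$, since $Z$ is compact. On this set $\omega\ge2^{-5/2}$. By Lemma \ref{product}, for small $\delta$,
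\[
\Ric^m_{f'}\ge\tfrac18c_1\delta^{-2}g'\ge Kg' .
\]

\smallskip
\emph{The region $|x|\ge r_0$.} As $r_0$ is fixed, $(g',f')$ differs from $(g,f)$ by $O(\delta^{1/2})$ in $C^2$. So $\Ric^m_{f'}\ge(K-\epsilon)g'$ for small $\delta$. This completes the proof.
\end{proof}

\section{Applications of the gluing estimate}\label{sec4}

We first compute the effect of \eqref{Mprime} on the $\alpha$-invariant. Let
\[
N_Z:=(Z\times D^d)\cup(Z\times X),
\]
with the same identification as in \eqref{Mprime}. It is a bundle over $Z$ with closed fibers.

\begin{lemma}\label{bord}
Suppose that $M$ is spin and that the fibers of $N_Z$ are $2$-connected. Then $M'$ and $N_Z$ are spin, and $\alpha(M')=\alpha(M)\pm\alpha(N_Z)$, the sign depending only on orientation conventions. If $X=D^d$, then $M'$ is homeomorphic to $M$.
\end{lemma}

\begin{proof}
The inclusion $Z\times D^d\subset N_Z$ induces isomorphisms on $H^1$ and $H^2$ with $\mathbb Z/2$ coefficients. So the spin structure which $Z\times D^d$ receives from $M$ extends uniquely over $N_Z$. Attach $Z\times D^d\times[0,1]$ to one end of $(M\sqcup-N_Z)\times[0,1]$ along the two copies of $Z\times D^d$. This is a spin bordism from $M\sqcup-N_Z$ to $M'$. If $X=D^d$, the radial extensions of the maps $\phi_{y(z)}$ give a homeomorphism $M\to M'$.
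\end{proof}

We use two known results. Write $\Diff(D^i,\partial)$ for the group of diffeomorphisms of $D^i$ which are the identity near the boundary, and $S^i\wedge-$ for the $i$-fold suspension.
\begin{enumerate}
\item[(A)] (Crowley, Schick and Steimle \cite{CSS}.) There is an element of order two in $\pi_{10}\Diff(D^6,\partial)$ whose image in $\pi_0\Diff(D^{16},\partial)$ under the Gromoll map defines a Hitchin sphere of dimension $17$.
\item[(B)] (Adams \cite[Section 12]{Ad}.) The mod $2$ Moore space $\mathcal P$ has a stable self-map $A:S^8\wedge\mathcal P\to\mathcal P$ which induces an isomorphism in complex $K$-theory.
\end{enumerate}
The map $A$ also induces an isomorphism in real $K$-theory. Indeed, by the Bott sequence the Hopf element acts invertibly on the real $K$-theory of its cofiber, and this element is nilpotent.

\begin{proposition}\label{top}
There is a filling $(D^{16},\RP^2,\phi)$ with the following property. For every $n=8j+1$ or $8j+2$ with $j\ge2$, there are a closed framed submanifold $Z\subset S^n$ of codimension $16$ and a smooth map $y:Z\to\RP^2$ such that $(S^n)'$ is a Hitchin sphere.
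\end{proposition}

\begin{proof}
The Gromoll map in (A) factors through $\pi_1\Diff(D^{15},\partial)$. We thus obtain a loop of order two in $\Diff(D^{15},\partial)$ which, regarded as a diffeomorphism of $[0,1]\times D^{15}$, defines a Hitchin sphere. Since its order is two, the loop extends from $\RP^1$ to a family
\[
\phi:\RP^2\to\Diff(D^{15},\partial)\subset\Diff(S^{15}).
\]
We may take $\phi$ smooth, and equal to the identity near the base point.

Gluing two discs by $\phi$ gives a bundle $\pi:N\to\RP^2$ with fiber $S^{16}$, and $N_Z=y^*N$. Its vertical tangent bundle is trivialized over the first disc, and so it has a spin structure. Let
\[
\xi:=\pi_!(1)\in KO^{-16}(\RP^2)=\KO(S^{16}\wedge\RP^2_+)
\]
be the image of $1$ under the Gysin map, that is, the index of the family of Dirac operators; see \cite[Section 4]{Hi}.

By the Pontryagin--Thom construction, each homotopy class of maps $\beta:S^n\to S^{16}\wedge\RP^2_+$ is the collapse map of some pair $(Z,y)$. Gysin maps are natural and compatible with composition, so $\alpha(N_Z)$ is the image of $y^*\xi$ under the Gysin map of $Z\to\mathrm{pt}$. As $Z$ is framed in $S^n$, this last map is the pullback by $S^n\to S^{16}\wedge Z_+$. Hence, by Lemma \ref{bord}, $(S^n)'$ is a homotopy sphere with
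\begin{equation}\label{alphaformula}
\alpha\big((S^n)'\big)=\pm\beta^*\xi\in\KO(S^n)=KO_n .
\end{equation}

Put $\mathcal P:=S^{16}\wedge\RP^2=S^{17}\cup_2e^{18}$. Then $S^{16}\wedge\RP^2_+\simeq\mathcal P\vee S^{16}$. The class $\xi$ vanishes over the base point of $\RP^2$, so we regard it as an element of $\KO(\mathcal P)$. By \eqref{alphaformula}, it is enough to find $\beta:S^n\to\mathcal P$ with $\beta^*\xi\ne0$.

The inclusion of the bottom cell $S^{17}\subset\mathcal P$ corresponds to the standard framed circle in $S^{17}$, mapped onto $\RP^1$. In this case the gluing map in \eqref{Mprime} is supported in a disc $[0,1]\times D^{15}\subset S^1\times S^{15}$. So $(S^{17})'$ is the twisted sphere defined by our loop, which is a Hitchin sphere. Thus $\xi|_{S^{17}}\ne0$.

By Bott periodicity, for every $i\ge0$ we have
\[
\KO(S^{8i}\wedge\mathcal P)\cong\KO(\RP^2)\cong\mathbb Z/4,
\]
and the generators are exactly the classes which are nonzero on the bottom cell. In particular $\xi$ is a generator. The space $\mathcal P$ is $16$-connected and $S^8\wedge\mathcal P$ has dimension $26$. So by the Freudenthal theorem, $A$ is represented by an actual map. Consider the composition
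\[
\beta:\ S^{8j+1}\subset S^{8(j-2)}\wedge\mathcal P\to\cdots\to S^8\wedge\mathcal P\to\mathcal P,
\]
in which all arrows are suspensions of $A$. They pull $\xi$ back to a generator, so $\beta^*\xi\neq0$. For $n=8j+2$, precompose $\beta$ with the Hopf map $S^{8j+2}\to S^{8j+1}$, which induces an isomorphism on $\KO$.
\end{proof}

We need one more filling. Let $X$ be Milnor's $D^4$-bundle over $S^4$ with Euler number $1$ and first Pontryagin class $\pm2(2h-1)$ times a generator. By Eells and Kuiper \cite{EK}, $\partial X$ is diffeomorphic to $S^7$ when $56$ divides $h(h-1)$. Take $h=8$ and fix such a diffeomorphism. This is a filling of dimension $8$ in which $Y$ is a point. The closed manifold $W:=X\cup D^8$ is $3$-connected, with signature $1$ and $p_1^2=900$. The signature theorem gives $p_2=135$, and so
\[
\hat A(W)=\frac{7p_1^2-4p_2}{5760}=1 .
\]

Finally, fix Hitchin spheres of dimensions $9$ and $10$. They are twisted spheres, so each defines a filling in which $X$ is a disc and $Y$ is a point. We now have four fillings, of dimensions $8$, $9$, $10$ and $16$. Let $m_0\ge2$ and $k_0$ be upper bounds for their constants $m_*$ and $k_*$.

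\begin{proof}[Proof of Theorem \ref{main}]
For $n=9,10$ use the filling of dimension $n$, with $Z$ a point. For $n\ge17$ use Proposition \ref{top}. In each case $\Sigma:=(S^n)'$ is a Hitchin sphere. Theorem \ref{glue}, applied to the round sphere with $f=0$, gives the first assertion.

The submanifold $Z$ lies in a disc of $S^n$. Embedding this disc in $M$ gives $M'=M\#\Sigma$, and Theorem \ref{glue} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
We use the filling of dimension $8$. If $M$ has $\Ric^{m_0}_f>0$, then so does $M\times S^8$. Applying Theorem \ref{glue} along $Z=M\times\{\mathrm{pt}\}$, we find that $M\times W$ has $\Ric_f^{m_0}>0$ as well. By induction, starting from a point, this holds for all $W^j$. Multiplication by $\alpha(W)$ is the Bott isomorphism $KO_n\to KO_{n+8}$. It therefore remains to treat $8\le n\le15$. The round sphere realizes $0$, so only $n=8,9,10,12$ need an argument.

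For $n=9,10$ use Theorem \ref{main}. For $n=8$ let $Z$ consist of $i$ points of $S^8$, with compatible framings. This gives the connected sum of $i$ copies of $W$. Its two orientations realize $\hat A=\pm i$.

For $n=12$ we have $\alpha=\hat A/2$. Let $Z_0$ be the K3 surface, so that $p_1(Z_0)=-48$ and $\hat A(Z_0)=2$. The class $p_1(\HP^3)$ is four times a generator. Hence a map $Z_0\to\HP^1\subset\HP^3$ of suitable degree $\pm12$ pulls it back to $p_1(Z_0)$. By general position this map is homotopic to an embedding. Its normal bundle is a spin bundle of rank $8$ over $Z_0$ with $p_1=0$, and is therefore trivial.

Let $Z$ consist of $i$ parallel copies of $Z_0$. Then $(\HP^3)'$ is simply connected by van Kampen's theorem, and it has $\Ric^{m_0}_f>0$ by Theorem \ref{glue}. Since $\hat A(\HP^3)=0$ and $N_Z=Z\times W$, Lemma \ref{bord} shows that its two orientations realize $\hat A=\pm2i$.
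\end{proof}

\begin{proof}[Proof of Corollary \ref{ricci}]
We use the warped product of Lott \cite{Lo}. On $M\times S^m$, the metric $g+\delta^2e^{-2f/m}g_{S^m}$ has horizontal Ricci tensor $\Ric_f^m\ge\Ric_f^{m_0}>0$ and no mixed part. Its vertical Ricci curvature is $(m-1)\delta^{-2}e^{2f/m}+\frac1m\Delta_ff$, which is positive for small $\delta$.
\end{proof}

\section{Appendix. A lower bound for $m$}

Reiser and Tripaldi \cite{RT} proved that $\Ric^m_f>0$ with $m\le4$ forces $\alpha=0$ on a closed spin manifold. The conformal Laplacian gives a slightly larger range.

\begin{proposition}
Let $(M^n,g,e^{-f}dv)$ be closed, $n\ge3$, with $\Ric^m_f>0$ for some $0<m\le4+\frac4{n-2}$. Then $g$ is conformal to a metric of positive scalar curvature. In particular, $m(\Sigma)\ge4+\frac4{n-2}$ for every Hitchin sphere $\Sigma^n$.
\end{proposition}

\begin{proof}
Let $S$ be the scalar curvature. Taking the trace gives $S>-\Delta f+\frac1m|\nabla f|^2$. Hence, for every smooth function $\varphi\not\equiv0$,
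\[
\int_MS\varphi^2\,dv>\int_M\Big(2\varphi\langle\nabla\varphi,\nabla f\rangle+\frac1m\varphi^2|\nabla f|^2\Big)dv\ge-m\int_M|\nabla\varphi|^2\,dv .
\]
Since $m\le\frac{4(n-1)}{n-2}$, the operator $-\frac{4(n-1)}{n-2}\Delta+S$ has positive first eigenvalue. If $\varphi>0$ is a first eigenfunction, then $\varphi^{4/(n-2)}g$ has positive scalar curvature. The last assertion follows from \cite{Hi}.
\end{proof}

\end{document}
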